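\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\nand}{\mathbin{\uparrow}}
\newcommand{\I}{\mathcal{I}}

\title{Balancing Boolean Formulas:\\
Optimal NAND Depth and an Improved Spira Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how shallow a Boolean formula with $n$ leaves can be made. We show that one fixed formula, the complete binary tree of depth $2\lceil\log_2 n\rceil$ with alternating OR and AND levels, can be turned into any such formula by substituting literals and constants. This depth is optimal for every $n$, and it determines the constant in Spira's theorem for the NAND basis: the constant is exactly $2$. The construction also shows that every deterministic communication protocol with $n$ leaves can be run in $\lceil\log_2 n\rceil$ rounds in which both players send one bit simultaneously, which is again optimal.

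When the gate types may depend on the formula, we reach depth $1.68\log_2 n+1$ for De Morgan formulas, monotone formulas and protocols. This improves the constant $1.73$ of Khrapchenko (1978).
\end{abstract}

\section{Introduction}

The size of a Boolean formula is its number of variable occurrences, and its depth is the length of a longest path from the root to a leaf. A formula of size $n$ can have depth $n-1$, but by a theorem of Spira \cite{Spira} it is always equivalent to one of depth $c\log n+O(1)$. Here and below, logarithms are binary. Spira's theorem links formula size to parallel time and to communication complexity (see the books \cite{Jukna,KN}). The best possible $c$ depends on the available gates and is called the \emph{uniformity constant} of the basis. Its value has been studied since the 1970s.

\paragraph{Universal Formulas.}
A complete binary tree of NAND gates of even depth computes the same function as a complete binary tree whose levels alternate between OR and AND. To minimize NAND depth is therefore to fit a given formula into a host whose gates are all fixed in advance. We call a host \emph{universal} for size $n$ if every formula of size at most $n$ can be obtained from it, up to equivalence, by labeling its leaves. A conjunction of $n$ variables needs $\log n$ AND levels, and a disjunction needs $\log n$ OR levels. The question is whether formulas that mix the two operations need more.

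\paragraph{Balanced Protocols.}
A deterministic two-party protocol is a binary tree in which every inner node belongs to one of the players. It can be read as a formula, so depth bounds for formulas give communication bounds for protocols with few leaves. The textbook argument \cite[Chapter~2]{KN} removes a third of the leaves with one bit from each player. Each player then sends about $1.71\log n$ bits for a protocol with $n$ leaves.

\paragraph{Contribution.}
We show that mixing costs nothing: the alternating tree of depth $2\lceil\log n\rceil$ is universal for size $n$. This settles the uniformity constant of the NAND basis, which is $2$. To our knowledge, it is the first complete binary basis whose constant is known exactly. For protocols, we obtain $\lceil\log n\rceil$ rounds of simultaneous one-bit messages, so each player sends only as many bits as are needed to name a leaf.

We then let the host depend on the formula and prove the depth bound $1.68\log n+1$ over $\{\wedge,\vee\}$. This lowers the best known upper bound on the uniformity constants of the De Morgan basis and of the monotone basis. We do not determine these two constants. All our constructions run in polynomial time.

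\paragraph{Related Work.}
For formulas over $\{\wedge,\vee\}$ with negations at the leaves, Spira's argument gives $c\le 3.42$. The constant was reduced to $2$ by Barak and Shamir \cite{BS}, to about $1.81$ by Preparata and Muller \cite{PM}, and to $1.73$ by Khrapchenko \cite{Khr}. These bounds allow every gate to be an AND or an OR as convenient, and a translation into NAND gates can double the depth. For the NAND basis the lower bound $2$ is classical, and we include its short proof. The best earlier upper bound known to us is about $2.88$, from the thesis of McColl \cite{McColl}. For the monotone basis, Sergeev \cite{Sergeev} proved $c>1.06$.

For arithmetic formulas over $\{+,\times\}$, Kosaraju \cite{Kosaraju} obtained depth $2\log n+O(1)$, and Coppersmith and Schieber \cite{CS} proved a lower bound of $1.5\log n-O(1)$ in the monotone setting. Bshouty, Cleve and Eberly \cite{BCE} and Bonet and Buss \cite{BB} studied the size of the balanced formula. Universal circuits go back to Valiant \cite{Valiant}, and the correspondence between formulas and protocols is due to Karchmer and Wigderson \cite{KW}.

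Three ingredients of Section~\ref{sec:general} are standard. The first is the separator walk with an adjustable threshold, used for formulas in \cite{BKM,PM} and for universal trees by Kuhn, Panagiotou and Su \cite[Lemma~2.1]{KPS}. The second is the use of both distributive laws, as in the balancing results above. The third is Kraft's inequality for combining subformulas of unequal depth \cite{Golumbic}. What we add is the budget invariant of Lemma~\ref{lem:budget} and the two-sided fractional bound of Theorem~\ref{thm:weights}.

\paragraph{Outline.}
Sections~\ref{sec:def} and~\ref{sec:results} contain the definitions and the main theorems. Section~\ref{sec:basic} proves the bound for alternating trees and NAND gates, and Section~\ref{sec:general} proves the bound $1.68\log n+1$. Section~\ref{sec:impl} treats running times, and Section~\ref{sec:concl} lists open problems.

\subsection{Definitions}\label{sec:def}

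\begin{definition}
A \textbf{formula} is a rooted binary tree whose inner nodes, the gates, are labeled $\wedge$ or $\vee$, and whose leaves are labeled by literals or by the constants $0$ and $1$. Its \textbf{size} $|F|$ is the number of leaves labeled by literals. It is \textbf{monotone} if no literal is negated.
\end{definition}

We write $F\equiv G$ if $F$ and $G$ compute the same function. Constants can be propagated upwards without increasing size or depth. Hence we may always assume that a formula is a single constant or contains no constants. We write $x\nand y=\neg(x\wedge y)$ for the NAND operation.

\begin{definition}
Let $U_k$ be the complete binary tree of depth $2k$ whose levels alternate between $\vee$ and $\wedge$, with $\vee$ at the root. It is \textbf{universal for size $n$} if, for every formula $F$ with $|F|\le n$, its leaves can be labeled by literals and constants so that the result is equivalent to $F$.
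\end{definition}

\begin{definition}
For a basis $B$, let $L_B(f)$ and $D_B(f)$ be the least size and the least depth of an expression for $f$ built from variables and gates of $B$. The \textbf{uniformity constant} of $B$ is
\[
c_B=\limsup_{n\to\infty}\ \frac{\max\{D_B(f): L_B(f)\le n\}}{\log n}.
\]
\end{definition}

A \emph{protocol} is a rooted binary tree in which every inner node is owned by Alice or by Bob, and the owner selects a child as a function of her or his input. A second protocol \emph{simulates} it if, on all inputs, both players learn the leaf that the first one reaches. In a \emph{simultaneous round}, each player sends one bit that depends only on that player's input and on the earlier rounds.

\begin{observation}[cf.\ \cite{KW}]\label{obs:kw}
For every protocol with $n$ leaves there is a monotone formula $F$ of size $n$, with one variable for each leaf, such that the following holds. Alice can compute from her input an assignment $a$ with $F(a)=1$, and Bob can compute from his input an assignment $b$ with $F(b)=0$. The leaf reached by the protocol is the only leaf $\ell$ with $a_\ell=1$ and $b_\ell=0$.
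\end{observation}

\begin{proof}
Label Alice's nodes $\vee$ and Bob's nodes $\wedge$. Set $a_\ell=1$ exactly if the path to $\ell$ agrees with all of Alice's selections. By induction from the leaves, every node whose path agrees with her selections has value $1$ under $a$, so $F(a)=1$. Dually, set $b_\ell=0$ exactly if the path to $\ell$ agrees with all of Bob's selections, which gives $F(b)=0$. Exactly one leaf agrees with the selections of both players.
\end{proof}

\subsection{Main Results}\label{sec:results}

Our first theorem gives the exact worst-case NAND depth for every size.

\begin{theorem}\label{thm:nand}
Let $n\ge1$ and $k=\lceil\log n\rceil$.
\begin{enumerate}[(i)]
\item The tree $U_k$ is universal for size $n$.
\item Every formula of size at most $n$ is equivalent to a tree of NAND gates of depth at most $2k$ with literals and constants at the leaves. No such tree of smaller depth computes $x_1\wedge\dots\wedge x_n$.
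\item The uniformity constant of the basis $\{\nand\}$ is exactly $2$.
\end{enumerate}
\end{theorem}

Our second theorem concerns formulas in which the gate types can be chosen freely.

\begin{theorem}\label{thm:main}
Every formula $F$ of size $n\ge1$ is equivalent to a formula of depth at most $1.68\log n+1$, which is monotone if $F$ is. In particular, the bases $\{\wedge,\vee,\neg\}$ and $\{\wedge,\vee\}$ have uniformity constant at most $1.68$.
\end{theorem}

These theorems are proved in Sections~\ref{sec:basic} and~\ref{sec:general}. Both constructions carry over to protocols.

\begin{theorem}\label{thm:protocol}
Every protocol with $n$ leaves can be simulated
\begin{enumerate}[(i)]
\item in $\lceil\log n\rceil$ simultaneous rounds, and for every $n$ some protocol needs this many;
\item by an ordinary protocol that sends at most $1.68\log n+1$ bits in total.
\end{enumerate}
\end{theorem}

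\section{Basic Balancing Construction}\label{sec:basic}

The construction for Theorem~\ref{thm:nand} repeats a single step. This step replaces a formula by four formulas of half its size, arranged as follows.

\begin{definition}\label{def:rep}
A $2\times2$ matrix $(F_{ij})$ of formulas \textbf{represents} a formula $F$ if the following holds on every input. If $F=1$, then both entries of some row are $1$. If $F=0$, then both entries of some column are $0$.
\end{definition}

A column of zeros meets both rows, so every representing matrix satisfies
\begin{equation}\label{eq:rep}
F\equiv(F_{11}\wedge F_{12})\vee(F_{21}\wedge F_{22}).
\end{equation}

\begin{theorem}\label{thm:halving}
Every formula $F$ of size at most $n$ is represented by a matrix whose four entries have size at most $\lceil n/2\rceil$. The entries are monotone if $F$ is.
\end{theorem}

\paragraph{Overview of the Construction.}
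A single separator splits a formula only into parts of sizes between $n/3$ and $2n/3$. We instead give each of the four entries a budget and walk down the formula, always entering the larger child. At an OR gate, the smaller child is copied into both entries of one row. At an AND gate, it is copied into both entries of one column. The child is paid for twice, but each diagonal of the budget matrix pays for it only once. Thus both diagonal sums remain at least the size of the part not yet visited. If at some gate the budgets do not suffice for this step, they are so uneven that the two children fit into separate entries, and we stop.

\begin{lemma}\label{lem:budget}
Let $F$ be a formula, and let $b_{11},b_{12},b_{21},b_{22}$ be non-negative integers with
\[
b_{11}+b_{22}=b_{12}+b_{21}\ge|F|.
\]
Then $F$ is represented by a matrix $(F_{ij})$ with $|F_{ij}|\le b_{ij}$ for all $i,j$. The entries are monotone if $F$ is.
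\end{lemma}

\begin{proof}
We use induction on $|F|$. Let $m$ be the common value of the two diagonal sums. Exchanging the rows or the columns preserves both the hypothesis and Definition~\ref{def:rep}. We may therefore assume that $b_{22}$ is a largest budget, so $b_{22}\ge m/2$.

If $F$ is a constant, we put it in all four entries. If $F$ is a literal, then $b_{22}\ge1$, and we take
$\left(\begin{smallmatrix}0&0\\1&F\end{smallmatrix}\right)$.
Otherwise $F$ is $G\vee H$ or $G\wedge H$ with $1\le|H|\le|G|$. Put $s=|H|$. Then
\[
s\le m/2\le b_{22}\qquad\text{and}\qquad|G|\le m-s.
\]

Suppose that $F=G\vee H$. If $b_{21}\ge s$, subtract $s$ from both budgets in the second row. The budgets remain non-negative, and both diagonal sums become $m-s\ge|G|$. By induction, $G$ is represented by a matrix $(G_{ij})$ within the new budgets. If instead $b_{21}<s$, then $b_{12}>m-s\ge|G|$. In these two cases we take, respectively,
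\[
\begin{pmatrix}G_{11}&G_{12}\\G_{21}\vee H&G_{22}\vee H\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&G\\1&H\end{pmatrix}.
\]
Each matrix respects the budgets in its case. For the first matrix, if $H=1$, then $F=1$ and the second row consists of ones. If $H=0$, then $F=G$ and the matrix has the same values as $(G_{ij})$. The second matrix has a row of ones when $G\vee H=1$, and its second column is zero otherwise.

Now suppose that $F=G\wedge H$. If $b_{12}\ge s$, subtract $s$ from both budgets in the second column and obtain $(G_{ij})$ by induction. If $b_{12}<s$, then $b_{21}>m-s\ge|G|$. We take, respectively,
\[
\begin{pmatrix}G_{11}&G_{12}\wedge H\\G_{21}&G_{22}\wedge H\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}0&0\\G&H\end{pmatrix}.
\]
Again the budgets are respected. For the first matrix, if $H=0$, then $F=0$ and the second column is zero. If $H=1$, then $F=G$ and the matrix has the same values as $(G_{ij})$. The second matrix has a row of ones when $G\wedge H=1$, and a zero column otherwise.

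No step introduces a negation.
\end{proof}

\begin{proof}[{\rm\bf Proof of Theorem~\ref{thm:halving}}]
Apply Lemma~\ref{lem:budget} with all four budgets equal to $\lceil n/2\rceil$.
\end{proof}

\begin{proof}[{\rm\bf Proof of Theorem~\ref{thm:nand}}]
We show by induction on $k$ that $U_k$ is universal for size $2^k$. A formula of size at most $1$ is equivalent to a literal or a constant, which settles $k=0$. For $k\ge1$, Theorem~\ref{thm:halving} and \eqref{eq:rep} express a formula of size at most $2^k$ through the top two levels of $U_k$ and four formulas of size at most $2^{k-1}$. These four formulas fit into the four copies of $U_{k-1}$. This proves (i).

The upper bound in (ii) follows from (i) and the identity
\[
(p\wedge q)\vee(r\wedge s)=(p\nand q)\nand(r\nand s).
\]
For the lower bound, consider a NAND tree of depth at most $d$ and fix an input. We claim that an output $1$ is forced by the values of at most $2^{\lfloor d/2\rfloor}$ leaves, and an output $0$ by the values of at most $2^{\lceil d/2\rceil}$ leaves. This follows by induction on $d$, since an output $1$ is forced by one child of value $0$, and an output $0$ by two children of value $1$. Forcing $x_1\wedge\dots\wedge x_n$ to be $1$ requires all $n$ variables. Hence $2^{\lfloor d/2\rfloor}\ge n$, that is, $d\ge2k$.

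For (iii), De Morgan's laws turn a NAND expression of size $n$ into a formula of size $n$. Literals and constants have NAND expressions of depth at most $3$, because $\neg x=x\nand x$, $1=x\nand(x\nand x)$ and $0=1\nand1$. So (ii) gives depth at most $2\lceil\log n\rceil+3$. Conversely, the identity $p\wedge q=(p\nand q)\nand1$ yields a NAND expression of size at most $4n$ for $x_1\wedge\dots\wedge x_n$, and this function needs depth at least $2\log n$.
\end{proof}

\begin{proof}[{\rm\bf Proof of Theorem~\ref{thm:protocol}(i)}]
Take $F$, $a$ and $b$ from Observation~\ref{obs:kw}. The players maintain a monotone formula, known to both, that has value $1$ on $a$ and value $0$ on $b$. Initially it is $F$. In each round, both players compute the same representing matrix from Theorem~\ref{thm:halving}. Alice sends the index of a row whose entries are $1$ on $a$. At the same time, Bob sends the index of a column whose entries are $0$ on $b$. They continue with the entry in this row and this column.

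After $\lceil\log n\rceil$ rounds the formula has size at most $1$. It is monotone and not constant, so it is equivalent to the variable of some leaf $\ell$, and $a_\ell=1$ and $b_\ell=0$. This is the leaf reached by the protocol.

For the lower bound, consider the protocol in which Alice announces one of $n$ possible inputs. In any simulation, Bob must receive at least $\lceil\log n\rceil$ bits.
\end{proof}

\section{General Balancing Construction}\label{sec:general}

The basic construction spends two levels on each halving, even when only one of them is useful. We now allow the parts to have different sizes and to be placed at different depths. To exploit this, we record how much of its top level a formula actually uses. Treating each literal as a new variable, we assume throughout this section that all formulas are monotone.

\begin{definition}
For a monotone function $f$, let $D(f)$ be the least depth of a monotone formula for $f$, with $D(f)=-\infty$ if $f$ is constant. Define
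\[
w_\vee(f)=\min\Big\{\sum_i2^{D(f_i)}:f=\bigvee_if_i\Big\},
\qquad
w_\wedge(f)=\min\Big\{\sum_i2^{D(f_i)}:f=\bigwedge_if_i\Big\},
\]
where the $f_i$ are monotone. The \textbf{weight} of $f$ is $w(f)=\max\{w_\vee(f),w_\wedge(f)\}$.
\end{definition}

\begin{observation}\label{obs:weights}
The following statements hold.
\begin{enumerate}[(a)]
\item $w_\vee(f\vee g)\le w(f)+w(g)$ and $w_\wedge(f\wedge g)\le w(f)+w(g)$, and likewise for more terms.
\item If $d$ is an integer and $w_\vee(f)\le2^d$ or $w_\wedge(f)\le2^d$, then $D(f)\le d$ and $w(f)\le2^d$.
\end{enumerate}
\end{observation}

\begin{proof}
For (a), concatenate the decompositions. For (b), assume that $f$ is not constant and discard the constant terms of an optimal decomposition. By Kraft's inequality, there is a binary tree that has one leaf at depth at most $d-D(f_i)$ for each remaining term $f_i$. This gives $D(f)\le d$. The decomposition with a single term then shows that both weights are at most $2^d$.
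\end{proof}

Fix the constants
\[
\theta=0.6619\qquad\text{and}\qquad\mu=0.7718.
\]
We prove two bounds together. The second says that a formula somewhat below the size limit leaves a quarter of its top level free, both as a conjunction and as a disjunction.

\begin{theorem}\label{thm:weights}
For every integer $d$ and every monotone formula $F$:
\begin{enumerate}[(A)]
\item if $|F|\le\theta^{-d}$, then $w(F)\le2^d$;
\item if $|F|\le\mu\theta^{-d}$, then $w(F)\le\frac34\cdot2^d$.
\end{enumerate}
\end{theorem}

\paragraph{Cutting a Formula.}
Let $F$ be a formula without constants, and let $\tau$ be a threshold with $1\le\tau<|F|$. Start at the root, and move to a larger child as long as that child has size greater than $\tau$. The walk ends at a gate $v$ whose children $g_1,g_2$ satisfy
\[
|g_2|\le|g_1|\le\tau<|g_1|+|g_2|.
\]
Exchanging $\wedge$ with $\vee$ and $0$ with $1$ preserves size and depth, and it exchanges $w_\wedge$ with $w_\vee$. When we bound $w(F)$, we may thus assume that $v$ is an AND gate.

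Every gate above $v$ has one child off the path, and this child has size at most $|F|/2$. Let $S$ be the set of these children at the AND gates. Let $H$ be the disjunction of these children at the OR gates, with $H=0$ if there are none. We call the members of $\I=S\cup\{g_1,g_2\}$ the \emph{factors}. For a set $X\subseteq\I$ we use the following notation:
\begin{itemize}
\item $|X|$ is the total size of the factors in $X$;
\item $P_X$ is their conjunction, a formula of size $|X|$;
\item $F_X$ is $F$ with all factors outside $X$ replaced by $1$, a formula of size $|F|-|\I\setminus X|$.
\end{itemize}
Note that $|F|=|\I|+|H|$. Finally, let $R$ be $F$ with the subformula at $v$ replaced by $0$. Then $|R|<|F|-\tau$.

\begin{lemma}\label{lem:cut}
With this notation:
\begin{enumerate}[(a)]
\item $F\equiv P_\I\vee R$;
\item $F\equiv F_{X_1}\wedge\dots\wedge F_{X_t}$ for every partition $X_1,\dots,X_t$ of $\I$;
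\item $F_{\{g_2\}}\equiv g_2\vee H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an input. If all factors are $1$, then the value $1$ propagates from $v$ to the root. So $F$, $P_\I$ and all $F_{X_i}$ are $1$, and (a) and (b) hold.

Otherwise $P_\I=0$. Let $g$ be a factor of value $0$ that is closest to the root. The AND gate that reads $g$ outputs $0$, and this gate is $v$ or lies above $v$. Replacing $v$ by $0$ therefore does not change the output, which proves (a). All factors above this gate are $1$, so $F_{X_i}=F$ for the class $X_i$ that contains $g$. By monotonicity, $F_{X_j}\ge F$ for all $j$. This proves (b).

In $F_{\{g_2\}}$, every AND gate on the path has an input equal to $1$. Removing these gates leaves $g_2\vee H$.
\end{proof}

Call a partition $(X,Y)$ of $\I$ \emph{even} if $|X|\ge|Y|$ and, subject to this, $|Y|$ is as large as possible.

\begin{lemma}\label{lem:even}
Let $(X,Y)$ be an even partition in which $X$ contains at least two factors. Let $c$ be a smallest factor in $X$, and let $X'=X\setminus\{c\}$. Then $|c|\le|X'|\le|Y|$.
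\end{lemma}

\begin{proof}
The first inequality follows from the choice of $c$. If $|X'|>|Y|$, then both classes of the partition $(X',Y\cup\{c\})$ are larger than $Y$, a contradiction.
\end{proof}

\begin{proof}[{\rm\bf Proof of Theorem~\ref{thm:weights}}]
We use induction on $d$. For $d<0$, and for (B) with $d=0$, the formula is constant and has weight $0$. For (A) with $d=0$, and for both parts with $d=1$, it has size at most $1$ and weight at most $1$. For $d=2$, it has size at most $2$ and weight at most $2$. So the theorem holds for $d\le2$.

Let $d\ge3$. From now on we measure sizes in units of $\theta^{-d}$ and weights in units of $2^d$. The induction hypothesis for $d-1,\dots,d-5$ gives the following table, in which the sizes are rounded to five decimals.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccccc}
\text{size at most}&\theta&\mu\theta&\theta^2&\mu\theta^2&\theta^3&\theta^4&\theta^5\\
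&0.66190&0.51085&0.43811&0.33813&0.28999&0.19194&0.12705\\ \hline
\text{weight at most}&\frac12&\frac38&\frac14&\frac3{16}&\frac18&\frac1{16}&\frac1{32}
\end{array}
\]
We use the following numerical inequalities, all of which can be checked from the table:
\begin{gather}
\theta^3<\mu-\theta^2<1-\theta<\mu\theta^2,\qquad 1-2\theta^3<\theta^2,\label{eq:n1}\\
\mu/2<\theta^2,\qquad\mu/3<\theta^3,\qquad\mu-\theta<\theta^5,\qquad\mu-\theta^3<\theta^3+\theta^4<\mu\theta.\label{eq:n2}
\end{gather}
If $|F|\le\theta$, then $w(F)\le\frac12$ and both parts hold. So assume that $|F|>\theta$. A single leaf has size $\theta^d\le\theta^3$. By \eqref{eq:n1}, we can therefore cut $F$ with either of the thresholds $1-\theta$ and $\mu-\theta^2$.

\medskip
\noindent\emph{Part (A).}
Let $|F|\le1$. Cut $F$ with $\tau=1-\theta$, and let $(X,Y)$ be an even partition. By Observation~\ref{obs:weights}(b), it suffices to bound one of $w_\wedge(F)$ and $w_\vee(F)$ by $1$.

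If $|Y|\ge\tau$, then $F_X$ and $F_Y$ have size at most $1-\tau=\theta$. Lemma~\ref{lem:cut}(b) gives $w_\wedge(F)\le\frac12+\frac12$.

Now let $|Y|<\tau$. Then no factor is larger than $\tau$. Indeed, such a factor would belong to $S$, and separating it from all other factors would give two classes larger than $\tau$. Since $|R|\le\theta$, we have $w(R)\le\frac12$. If $w_\wedge(P_\I)\le\frac12$, then Observation~\ref{obs:weights} and Lemma~\ref{lem:cut}(a) give $w_\vee(F)\le1$, and we are done. This happens when $|X|\le\theta^2$, because then $w_\wedge(P_\I)\le w(P_X)+w(P_Y)\le\frac14+\frac14$.

It remains to consider $|X|>\theta^2$. As $\theta^2>\tau$, the class $X$ contains at least two factors. Lemma~\ref{lem:even} and \eqref{eq:n1} give
\[
|c|\le|X'|\le|Y|<\mu\theta^2.
\]
If $|c|\le\theta^3$, then
\begin{equation}\label{eq:three}
w_\wedge(P_\I)\le w(P_Y)+w(P_{X'})+w(c)\le\tfrac3{16}+\tfrac3{16}+\tfrac18=\tfrac12,
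\end{equation}
and again we are done. If $|c|>\theta^3$, then each of the three classes $Y$, $X'$ and $\{c\}$ is larger than $\theta^3$. So $F_Y$, $F_{X'}$ and $F_{\{c\}}$ have size at most $1-2\theta^3<\theta^2$, and Lemma~\ref{lem:cut}(b) gives $w_\wedge(F)\le\frac34$.

\medskip
\noindent\emph{Part (B), the bound on $w_\vee$.}
Let $|F|\le\mu$, and cut $F$ with $\tau=\mu-\theta^2$. Then $|R|\le\theta^2$, so $w(R)\le\frac14$. By Lemma~\ref{lem:cut}(a) and Observation~\ref{obs:weights}, the bound $w_\vee(F)\le\frac34$ follows once we show that $w_\wedge(P_\I)\le\frac12$.

Let $(X,Y)$ be an even partition. If $|X|\le\theta^2$, then $w_\wedge(P_\I)\le\frac14+\frac14$. Otherwise $|Y|<\mu-\theta^2<\mu\theta^2$. Every factor has size at most $\max\{\tau,\mu/2\}<\theta^2$, so $X$ contains at least two factors. Lemma~\ref{lem:even} gives $|c|\le|X'|\le|Y|$, and hence $|c|\le\mu/3<\theta^3$. Thus \eqref{eq:three} applies.

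\medskip
\noindent\emph{Part (B), the bound on $w_\wedge$.}
We keep the same cut and show that $w_\wedge(F)\le\frac34$. Since $w(R)\le\frac14$, Lemma~\ref{lem:cut}(a) and Observation~\ref{obs:weights} show that
\begin{equation}\label{eq:quarter}
w_\wedge(P_\I)\le\tfrac14\quad\text{implies}\quad w(F)\le\tfrac12.
\end{equation}
Moreover, $|g_1|\le\tau<\mu\theta^2$, so $w(g_1)\le\frac3{16}$. We distinguish five cases.

\begin{enumerate}[1.]
\item \emph{$|S|\ge\mu-\theta$.} Then $|F_{\{g_1,g_2\}}|\le\theta$ and $|F_S|\le\mu-\tau=\theta^2$. Lemma~\ref{lem:cut}(b) gives $w_\wedge(F)\le\frac12+\frac14$.
\end{enumerate}
In the other four cases we assume that $|S|<\mu-\theta$, so that $|S|<\theta^5$ by \eqref{eq:n2}.
\begin{enumerate}[1.]
\setcounter{enumi}{1}
\item \emph{$|g_2|\le\theta^5$.} Then $w_\wedge(P_\I)\le w(g_1)+w(g_2)+w(P_S)\le\frac3{16}+\frac1{32}+\frac1{32}=\frac14$, and \eqref{eq:quarter} applies.

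\item \emph{$|g_2|>\theta^3$.} Then also $|g_1|>\theta^3$. Both $F_{S\cup\{g_1\}}$ and $F_{\{g_2\}}$ have size at most $\mu-\theta^3<\mu\theta$. Lemma~\ref{lem:cut}(b) gives $w_\wedge(F)\le\frac38+\frac38$.

\item \emph{$\theta^5<|g_2|\le\theta^3$ and $|H|\le\theta^3$.} The formula $F_{S\cup\{g_1\}}$ has size at most $\mu-\theta^5<\theta$, so its weight is at most $\frac12$. By Lemma~\ref{lem:cut}(c), $w_\vee(F_{\{g_2\}})\le\frac18+\frac18$, and hence $w(F_{\{g_2\}})\le\frac14$. Lemma~\ref{lem:cut}(b) gives $w_\wedge(F)\le\frac12+\frac14$.

\item \emph{$|H|>\theta^3$.} Let $Z=S\cup\{g_2\}$. By \eqref{eq:n2},
\[
|g_1|+|Z|<\mu-\theta^3<\theta^3+\theta^4.
\]
If $|Z|\le\theta^4$, then $w(g_1)+w(P_Z)\le\frac3{16}+\frac1{16}$. If $\theta^4<|Z|\le\theta^3$, then $|g_1|<\theta^3$, and $w(g_1)+w(P_Z)\le\frac18+\frac18$. If $|Z|>\theta^3$, then $|g_2|\le|g_1|<\theta^4$, and $w(g_1)+w(g_2)+w(P_S)\le\frac1{16}+\frac1{16}+\frac1{32}$. In all three situations $w_\wedge(P_\I)\le\frac14$, and \eqref{eq:quarter} applies.
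\end{enumerate}
The cases are exhaustive, so (B) holds and the induction is complete.
\end{proof}

\begin{proof}[{\rm\bf Proof of Theorem~\ref{thm:main}}]
Let $d=\lceil\log n/\log(1/\theta)\rceil$. By Theorem~\ref{thm:weights}(A) and Observation~\ref{obs:weights}(b), $F$ is equivalent to a formula of depth at most $d$ that is monotone in the literals of $F$. Since $1/\log(1/\theta)=1.6797\ldots$, we have $d\le1.68\log n+1$. Over $\{\wedge,\vee,\neg\}$, we first move all negations to the leaves, which preserves the size, and they then cost one additional level.
\end{proof}

\begin{proof}[{\rm\bf Proof of Theorem~\ref{thm:protocol}(ii)}]
Apply Theorem~\ref{thm:main} to the monotone formula of Observation~\ref{obs:kw}. The players descend the balanced formula and maintain a node that has value $1$ on $a$ and value $0$ on $b$. At an OR gate, Alice names a child that is $1$ on $a$. At an AND gate, Bob names a child that is $0$ on $b$. They send one bit per level and arrive at the variable of a leaf $\ell$ with $a_\ell=1$ and $b_\ell=0$.
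\end{proof}

\section{Implementation of the Constructions}\label{sec:impl}

\begin{theorem}
Let $F$ be a formula of size $n$ without constants. On a unit-cost RAM, the labeling of $U_k$ in Theorem~\ref{thm:nand} can be computed in time $O(n^2)$, and the formula of Theorem~\ref{thm:main} can be computed in polynomial time. In Theorem~\ref{thm:protocol}(i), each player needs time $O(n)$ once the assignments $a$ and $b$ are known.
\end{theorem}

\begin{proof}
All subformula sizes can be computed in one pass. The proof of Lemma~\ref{lem:budget} then follows a single path and copies each subformula off this path at most twice. One halving step, including the removal of constants, therefore takes linear time. Labeling $U_k$ takes time $T(k)=4T(k-1)+O(2^k)$, which is $O(4^k)=O(n^2)$. The players of a protocol follow only one of the four branches, so their time is $O(\sum_{j\le k}2^j)=O(n)$.

The proof of Theorem~\ref{thm:weights} produces decompositions that attain the stated weights. For a given $d$, it makes a bounded number of recursive calls, each with a parameter smaller than $d$ and a formula no larger than $F$. Since $d=O(\log n)$, there are polynomially many calls. In each call, the thresholds are rational numbers with $O(\log n)$ digits, and an even partition is found by dynamic programming over the integer sizes. The tree in Observation~\ref{obs:weights}(b) is obtained by repeatedly joining two shallowest terms.
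\end{proof}

\section{Conclusion}\label{sec:concl}

The worst-case NAND depth of formulas of size $n$ is exactly $2\lceil\log n\rceil$ when literals and constants are available as inputs. Likewise, the worst-case number of simultaneous rounds needed for a protocol with $n$ leaves is exactly $\lceil\log n\rceil$. In both problems a plain conjunction or disjunction is already a hardest instance.

When AND and OR gates can be placed freely, the exact answer remains open. For the monotone basis, the uniformity constant now lies between $1.06$ \cite{Sergeev} and $1.68$. Our proof tracks a single intermediate weight, namely $\frac34$, and further weights such as $\frac58$ and $\frac78$ may lower the upper bound. The proof of Lemma~\ref{lem:budget} relies on both distributive laws. It would be interesting to know whether a similar invariant can narrow the gap between $1.5$ and $2$ for monotone arithmetic formulas \cite{CS,Kosaraju}, where only one of these laws is available.

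\begin{thebibliography}{99}

\bibitem{BS}
A.~Barak and E.~Shamir.
\newblock On the parallel evaluation of Boolean expressions.
\newblock {\em SIAM Journal on Computing}, 5(4):678--681, 1976.

\bibitem{BB}
M.~L. Bonet and S.~R. Buss.
\newblock Size-depth tradeoffs for Boolean formulae.
\newblock {\em Information Processing Letters}, 49(3):151--155, 1994.

\bibitem{BKM}
R.~P. Brent, D.~J. Kuck, and K.~Maruyama.
\newblock The parallel evaluation of arithmetic expressions without division.
\newblock {\em IEEE Transactions on Computers}, C-22(5):532--534, 1973.

\bibitem{BCE}
N.~H. Bshouty, R.~Cleve, and W.~Eberly.
\newblock Size-depth tradeoffs for algebraic formulas.
\newblock {\em SIAM Journal on Computing}, 24(4):682--705, 1995.

\bibitem{CS}
D.~Coppersmith and B.~Schieber.
\newblock Lower bounds on the depth of monotone arithmetic computations.
\newblock {\em Journal of Complexity}, 15(1):17--29, 1999.

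\bibitem{Golumbic}
M.~C. Golumbic.
\newblock Combinatorial merging.
\newblock {\em IEEE Transactions on Computers}, C-25(11):1164--1167, 1976.

\bibitem{Jukna}
S.~Jukna.
\newblock {\em Boolean Function Complexity: Advances and Frontiers}.
\newblock Springer, 2012.

\bibitem{KW}
M.~Karchmer and A.~Wigderson.
\newblock Monotone circuits for connectivity require super-logarithmic depth.
\newblock {\em SIAM Journal on Discrete Mathematics}, 3(2):255--265, 1990.

\bibitem{Khr}
V.~M. Khrapchenko.
\newblock On a relation between the complexity and the depth of formulas (in Russian).
\newblock {\em Metody Diskretnogo Analiza}, 32:76--94, 1978.

\bibitem{Kosaraju}
S.~R. Kosaraju.
\newblock Parallel evaluation of division-free arithmetic expressions.
\newblock In {\em Proc.\ 18th ACM Symposium on Theory of Computing}, pages 231--239, 1986.

\bibitem{KPS}
F.~Kuhn, K.~Panagiotou, and P.~Su.
\newblock Nearest common ancestors: Universal trees and improved labeling schemes.
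\newblock {\em arXiv:1707.08807}, 2017.

\bibitem{KN}
E.~Kushilevitz and N.~Nisan.
\newblock {\em Communication Complexity}.
\newblock Cambridge University Press, 1997.

\bibitem{McColl}
W.~F. McColl.
\newblock {\em Some Results on Circuit Depth}.
\newblock PhD thesis, University of Warwick, 1976.

\bibitem{PM}
F.~P. Preparata and D.~E. Muller.
\newblock Efficient parallel evaluation of Boolean expressions.
\newblock {\em IEEE Transactions on Computers}, C-25(5):548--549, 1976.

\bibitem{Sergeev}
I.~S. Sergeev.
\newblock On a relation between the depth and complexity of monotone Boolean formulas.
\newblock {\em Journal of Applied and Industrial Mathematics}, 13(4):746--752, 2019.

\bibitem{Spira}
P.~M. Spira.
\newblock On time-hardware complexity tradeoffs for Boolean functions.
\newblock In {\em Proc.\ 4th Hawaii International Conference on System Sciences}, pages 525--527, 1971.

\bibitem{Valiant}
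L.~G. Valiant.
\newblock Universal circuits (preliminary report).
\newblock In {\em Proc.\ 8th ACM Symposium on Theory of Computing}, pages 196--203, 1976.

\end{thebibliography}

\end{document}
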